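\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}
\def\D{\mathbb D}\def\K{\mathbb K}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fz{\mathfrak z}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\gL{\Lambda}\def\gl{\lambda}\def\ga{\alpha}
\def\gs{\sigma}\def\gf{\varphi}\def\eps{\varepsilon}
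\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\Ann{\mathop{\rm Ann}\nolimits}
\def\pr{{\rm pr}}
\def\inp#1#2{\langle #1,#2\rangle}
\def\Ci{C^\infty}

\begin{document}
\title{Global solvability of invariant differential equations\\
on reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The surjectivity on $\Ci(\R^n)$ of every nonzero differential operator with
constant coefficients is due to L.~Ehrenpreis and B.~Malgrange, see \cite{Ma}.
The same result for the invariant differential operators on a Riemannian
symmetric space of the noncompact type is due to S.~Helgason \cite{He}.

For a reductive symmetric space $X=G/H$ the statement fails, and the problem
is to decide which invariant differential operators $D$ are \emph{globally
solvable}, that is, satisfy $D\Ci(X)=\Ci(X)$. On compact spaces the answer is
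a Diophantine condition, found by A.~Cerezo and F.~Rouvi\`ere \cite{CR}. In
the noncompact case the Laplace operator is globally solvable, by J.~Rauch and
D.~Wigner \cite{RW} for semisimple groups and by W.~Chang \cite{Ch} in
general. For groups, a sufficient condition for operators of any order was
obtained by A.~Benabdallah and Rouvi\`ere \cite{BR} through invariant
fundamental solutions; see also \cite{BoK} and \cite{Am}.

For general $X$ and $D$ the problem was taken up by E.~P.~van den Ban and
H.~Schlichtkrull in \cite{BSconv}. Global solvability splits into a condition
on supports, $D$-convexity, and solvability on compact sets. They treated the
first of these. It is a question about $K$-finite functions, and is within
reach of their Paley--Wiener theorem \cite{BSpw}, which by \cite{BSgroup}
contains Arthur's theorem for the group. Solvability on compact sets is of
another nature. It requires estimates that are uniform in the $K$-type, and it
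depends on all series in the Plancherel decomposition.

In this paper we determine, for every $X$ with $G$ linear, exactly which
operators satisfy an inequality
\begin{equation}\label{e:intro}
\|f\|_{L^2}\le e^{kR}\,\|Df\|_{H^k}
\end{equation}
for all $R\ge1$ and all $f$ supported in the ball of radius $R$, and we show
that these operators are globally solvable. The criterion is Diophantine. The
eigenvalue of $D$ must not be more than polynomially small along any series
which is induced from a \emph{sufficiently rapidly decreasing} discrete
series. On the remaining series, which lie near the noncompact walls and are
in general infinite in number, $D$ may vanish identically.

Conversely, global solvability forces the same Diophantine condition on the
series whose rate of decrease exceeds a multiple of the logarithm of the
parameter. The two conditions coincide if the eigenvalue of $D$ is a
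homogeneous polynomial, and for all $D$ if $K/K\cap H$ has rank at most two.
In these cases we obtain a necessary and sufficient condition for global
solvability. In general one case is left undecided, that of an operator whose
Diophantine condition fails only along series with unbounded, but at most
logarithmic, rate of decrease.

The paper is organized as follows. Section \ref{s:basic} fixes the notation
and recalls the Plancherel formula. The main results, Theorems \ref{t:main},
\ref{t:nec} and \ref{t:iff}, are stated in Section \ref{s:results}.

The proofs occupy the remaining sections. In Section \ref{s:poly} we study how
multiplication by polynomial functions shifts eigenvalues. Section \ref{s:FJ}
contains estimates for the Flensted-Jensen functions, and for certain
generalized eigenfunctions which exist near a noncompact wall. In Section
\ref{s:lower} we show that every vector in a discrete series is seen by a
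translate of the lowest $K$-type, with bounds that are polynomial both in the
$K$-type and in the parameter. The proof rests on the operator monotonicity of
the logarithm.

In Section \ref{s:asymp} a sequence of counterexamples to the desired estimate
is turned into an exact solution of $Df=0$ over a non-archimedean field.
Induction on the dimension shows that this solution is cuspidal. In Section
\ref{s:suff} commutative algebra and the preceding estimates show that it
vanishes. Global solvability then follows with the help of the Paley--Wiener
theorem. In the final section we construct the approximate solutions which
prove the necessity statements.

\section{Basic concepts}\label{s:basic}
Let $G$ be a connected linear reductive Lie group with compact center, $\gs$
an involution of $G$, and $H$ an open subgroup of $G^\gs$. Put $X=G/H$ and
$o=eH$. Let $\theta$ be a Cartan involution commuting with $\gs$, let
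$K=G^\theta$, and let $\fg=\fk\oplus\fp=\fh\oplus\fq$ be the eigenspace
decompositions. We fix a bilinear form on $\fg$, invariant under $G$, $\gs$
and $\theta$, which is negative definite on $\fk$ and positive definite on
$\fp$. Unless indicated otherwise, $c$ and $C$ denote positive constants which
depend only on $X$ and may change from line to line.

For $g=k\exp Y$, with $k\in K$ and $Y\in\fp$, put $|g|=|Y|$. For
$x=k\exp Y\cdot o$, with $Y\in\fp\cap\fq$, put $|x|=|Y|$. Let
$X_R=\{|x|\le R\}$, and let $\Ci_R(X)$ be the space of smooth functions with
support in $X_R$. We write $\|\cdot\|$ for the norm of $L^2(X)$, and put
\[
\|f\|_{(k)}=\sum_{\deg u\le k}\|L_uf\|,\qquad
\|f\|_j=\sum_{\deg u\le j}\|e^{j|x|}L_uf\|,
\]
where $u$ runs through a monomial basis of $U(\fg)$. By a \emph{polynomial} on
$X$ we mean a $G$-finite function. Let $\cD(X)$ be the algebra of $G$-finite
differential operators; it is generated by the polynomials and the $L_u$.
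Integration by parts gives, for each $j$, an index $j'$ and a constant $C_j$
with
\begin{equation}\label{e:interp}
\|f\|_j^2\le C_j\|f\|\,\|f\|_{j'}.
\end{equation}

Let $\D(X)\subset\cD(X)$ be the commutative algebra of invariant operators.
For a Cartan subspace $\fb$ of $\fq$, the Harish-Chandra isomorphism
identifies it with the algebra of polynomials on $V=\fb_\C^*$ that are
invariant under the Weyl group $W$. We write $D(\xi)$ for the value of $D$ at
$\xi\in V$. The spaces $V$ for different $\fb$ are identified by inner
automorphisms of $\fh_\C$. These preserve the real span $V_\R$ of the weights
of the finite dimensional representations of $G$. We normalize the Laplace
operator $\Delta$ by $\Delta(\xi)=\inp\xi\xi$. If $D^*$ is the formal adjoint
of $D$, then $\|D^*f\|_{(k)}=\|Df\|_{(k)}$ for $f\in\Ci_c(X)$.

Let $L^2_\gL(X)$ be the space of square integrable joint eigenfunctions with
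eigenvalue $\gL$, and $\pr_\gL$ the orthogonal projection onto it. By
\cite{OM}, if this space is nonzero then $\fq$ has a Cartan subspace
$\ft\subset\fk$, and $\gL$ is a regular element of a fixed lattice
$\Gamma\subset i\ft^*$, commensurable with the weight lattice.

\begin{defi}
For $s\ge0$, let $\cE_s(X)$ be the set of $\gL$ for which there is a nonzero
$u\in L^2_\gL(X)$ with $e^{s|x|}u\in L^2(X)$.
\end{defi}

Let $\cP$ be a set of representatives for the finitely many
$K\cap H$-conjugacy classes of $\gs\theta$-stable parabolic subgroups,
including $G$. For $P\in\cP$, with Langlands decomposition $P=MAN$, put
$\fa_P=\fa\cap\fq$, $A_P=\exp\fa_P$ and $X_P=M\cdot o$. Then $X_P$ is a finite
union of copies of a space of the class considered, and we apply to it the
results for such spaces without further comment. If $\ft_P$ is a compact
Cartan subspace for $X_P$, then $\ft_P\oplus\fa_P$ is a Cartan subspace for
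$X$, and $V_\R=i\ft_P^*\oplus\fa_P^*$.

The map $(n,a,y)\mapsto nay$ identifies $N\times A_P\times X_P$ with an open
set $O_P\subset X$, on which the invariant measure is
$a^{-2\rho_P}dn\,da\,dy$. In these coordinates, $D\in\D(X)$ has the form
\begin{equation}\label{e:triang}
a^{-\rho_P}\circ D\circ a^{\rho_P}=\mu_P(D)+\sum_i a^{\eta_i}R_{u_i}\otimes v_i.
\end{equation}
Here $\mu_P(D)\in S(\fa_P)\otimes\D(X_P)$ corresponds to the same polynomial
on $V$ as $D$. The element $u_i\in U(\fn)$ has $\fa_P$-weight $\eta_i\ne0$ and
acts on $N$ from the right, and $v_i\in S(\fa_P)\otimes\cD(X_P)$. For
$D=\Delta$, the usual expression for the Casimir element shows that the $v_i$
are just polynomials on $X_P$.

Let $p_P(gH)$ be the square of the determinant of the compression of
$\Ad(g\gs(g)^{-1})$ to $\bar\fn$. This polynomial equals $a^{-\omega}$ on
$O_P$, where $\omega=8\rho_P$, and it vanishes on the boundary of $O_P$. The
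factors of the Gauss decomposition $N\cdot MA\cdot\bar N$ are regular
functions on the open cell. Hence any polynomial in $n$, any character of $a$
and any power of $e^{|y|}$ is dominated by $e^{l|nay|}a^{r\omega}$, for
suitable $l$ and $r$. For a polynomial $q$ on $N$ and $f\in\Ci_c(X)$, we
define the \emph{moment}
\[
f^q_P(\nu)(y)=\int_{A_P}\int_N q(n)f(nay)\,a^{-\nu-\rho_P}\,dn\,da,
\qquad f_P=f_P^1.
\]
By the Cauchy--Schwarz inequality, for given $q,j,B$ there is an $r_0$ with
the following property. For each $r\ge r_0$ the moment is holomorphic on
$|\Re\nu-r\omega|\le B$, and there it satisfies
\begin{equation}\label{e:moment}
\|f_P^q(\nu)\|_j\le C'\|f\|_{j'},
\end{equation}
with $C'$ and $j'$ independent of $f$ and $\nu$.

We use the Plancherel theorem of \cite{De} and \cite{BSpl} in the following
form. The function $\pr_\gL f_P(\nu)$ has a meromorphic continuation
$\hat f(P,\gL,\nu)$, see \cite{CD}, and there are measurable families of
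continuous Hilbert seminorms $|\cdot|_{P,\gL,\nu}$ on $L^2_\gL(X_P)$ such that
\begin{equation}\label{e:planch}
\|f\|^2=\sum_{P\in\cP}\sum_\gL\int_{i\fa_P^*}\int_K
\big|\widehat{L_kf}(P,\gL,\nu)\big|^2_{P,\gL,\nu}\,dk\,d\nu .
\end{equation}
The terms with $P=G$ are $\|\pr_\gL f\|^2$. The formula is usually written
with normalized $H$-fixed vectors. These arise from the unnormalized ones for
the opposite parabolic subgroup by the inverse of a standard intertwining
operator, which is a scalar multiple of a unitary operator for almost all
imaginary $\nu$; see \cite{Ba}. We have absorbed the scalars into the
seminorms, and shall need no information about them.

The right side of (\ref{e:planch}) is the total mass of a measure $m_f$ on the
set of triples $(P,\gL,\nu)$, and $m_{Df}=|D(\gL+\nu)|^2m_f$.

\section{The solvability theorems}\label{s:results}
For $D\in\D(X)$, $P\in\cP$ and $\gL\in\cE_0(X_P)$, we measure the size of $D$
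on the corresponding series by
\[
\|D\|_{P,\gL}=\sup\{|D(\gL+\nu)| : \nu\in i\fa_P^*,\ |\nu|\le1\}.
\]
Our conditions are expressed by the inequality
\begin{equation}\label{e:dio}
\|D\|_{P,\gL}\ge(2+|\gL|)^{-N}.
\end{equation}

\begin{thm}\label{t:main}
For $D\in\D(X)$ the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] There is an $N$ such that {\rm(\ref{e:dio})} holds for all
$P\in\cP$ and all $\gL\in\cE_N(X_P)$.
\item[\rm(b)] There is a $k$ such that $\|f\|\le e^{kR}\|Df\|_{(k)}$ for all
$R\ge1$ and $f\in\Ci_R(X)$.
\end{enumerate}
If they hold, then $D\Ci(X)=\Ci(X)$.
\end{thm}

\begin{thm}\label{t:nec}
If $D\Ci(X)=\Ci(X)$, then there is an $N$ such that {\rm(\ref{e:dio})} holds
whenever $P\in\cP$ and $\gL\in\cE_s(X_P)$ with $s=N\log(2+|\gL|)$.
\end{thm}

\begin{thm}\label{t:iff}
Assume that the polynomial $\xi\mapsto D(\xi)$ is homogeneous, or that
$K/K\cap H$ has rank at most two. Then $D\Ci(X)=\Ci(X)$ if and only if
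condition {\rm(a)} of Theorem \ref{t:main} holds.
\end{thm}

Lemmas \ref{l:decay} and \ref{l:Es} below describe the sets $\cE_s$ in terms
of roots. Up to constants, the rate of decrease of a discrete series is the
distance from its parameter to the noncompact walls.

\begin{rem}
If $X$ is Riemannian of the noncompact type there is only one series, and (a)
says that $D\ne0$. If $X$ is noncompact, then each $\gL$ lies outside
$\cE_s(X)$ for large $s$, so that (a) holds for $\Delta-z$, for every
$z\in\C$. Thus Theorem \ref{t:main} contains the theorems of \cite{He},
\cite{RW} and \cite{Ch} for linear groups.

For an arbitrary $D$ on an arbitrary $X$, the operator $D-z$ satisfies (a) for
almost every $z\in\C$, by the Borel--Cantelli lemma. If $D$ has algebraic
coefficients with respect to the weight lattice, then by Liouville's
inequality (a) says that $D$ vanishes identically on no series with
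$\gL\in\cE_N(X_P)$, for some $N$.
\end{rem}

\section{Multiplication by polynomials}\label{s:poly}
Let $G^d\subset G_\C$ be the dual real form, with Lie algebra
\[
\fg^d=(\fk\cap\fh)+i(\fk\cap\fq)+i(\fp\cap\fh)+(\fp\cap\fq).
\]
Let $K^d$ and $H^d$ be its analytic subgroups with Lie algebras
$\fg^d\cap\fh_\C$ and $\fg^d\cap\fk_\C$. The space $X^d=G^d/K^d$ is
Riemannian, and identities in $\cD(X)$ may be checked on $X^d$ by analytic
continuation. For an Iwasawa decomposition $G^d=N^dA^dK^d$, the function
$e_\xi(na\cdot o)=a^{\xi+\rho}$ is a joint eigenfunction with eigenvalue
$\xi$. The first lemma is a variant of a result of Kostant \cite{Ko}.

\begin{lemma}\label{l:shift}
Let $A\in\cD(X)$. There is a finite $W$-invariant family $S$ of weights, with
repetitions allowed, such that $\sum_kD^kAD_k=0$ for every $D\in\D(X)$. Here
the $D_k\in\D(X)$ are defined by
\[
\prod_{\gl\in S}\big(t-D(\xi+\gl)\big)=\sum_kt^kD_k(\xi).
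\]
\end{lemma}

\begin{proof}
Since $L_u$ commutes with $\D(X)$, we may assume that $A$ is a polynomial. On
$X^d$, its translates lie in the span of finitely many functions $q(n)a^\gl$,
with $q$ a polynomial on $N^d$. Apply (\ref{e:triang}) to $X^d$. The functions
$(R_uq)(n)a^{\xi+\gl+\eta+\rho}$, with $u\in U(\fn^d)$ of weight $\eta$, span
a finite dimensional space on which $D$ is triangular, with diagonal entries
$D(\xi+\gl+\eta)$. For suitable $S$, the operator $\sum D^kAD_k$ therefore
kills all translates of all $e_\xi$. These span a dense subspace of
$\Ci(X^d)$.
\end{proof}

It follows that $\D(X)A\D(X)$ is finitely generated as a right $\D(X)$-module.
Moreover, if $u$ has eigenvalue $\xi$, then $Au$ is killed by
$\prod_{\gl\in S}(D-D(\xi+\gl))$.

Next we show that an extremal shift really occurs. For an irreducible finite
dimensional representation $F$ of $G$, let $p_F(gH)=F(g\gs(g)^{-1})$, a matrix
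of polynomials. Let $\mu_F\in V_\R$ be twice the highest $\fb$-weight of $F$.
The $\mu_F$ are Zariski dense in $V$. For $D\in\D(X)$, the operator
$D^F=\tr(p_F^{-1}\circ D\circ p_F)$ belongs to $\D(X)$. If $D(p_Fu)=0$, then
$(D'D)^Fu=0$ for all $D'\in\D(X)$.

\begin{lemma}\label{l:pieri}
If $(D'D)^F(\xi)=0$ for all $D'\in\D(X)$, then $D(\xi+w\mu_F)=0$ for some
$w\in W$. If $\xi\in V_\R$ is regular, we can take $w\mu_F$ in the closed
chamber of $\xi$.
\end{lemma}

\begin{proof}
Let $\gf_\xi$ be the spherical function of $X^d$, and
$h=\gf_\xi\tr p_F$. Then $(D'D)^F(\xi)=D'Dh(o)$. The function $Dh$ is
analytic and $K^d$-invariant, so the hypothesis gives $Dh=0$. The expansion of
$\gf_\xi$ on the positive chamber has a leading exponent $w^{-1}\xi-\rho$, with
$w\in W$. If $\xi$ is real and regular, we can take $w^{-1}\xi$ dominant. Then
$w^{-1}\xi+\mu_F-\rho$ is a leading exponent of $h$, and hence
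$D(w^{-1}\xi+\mu_F)=0$.
\end{proof}

Finally we need a functional equation for $\hat f$. Such equations are derived
by tensoring with finite dimensional representations in \cite{VW} and
\cite{CD}. What matters here is the uniformity in $\gL$.

\begin{lemma}\label{l:functional}
Let $P\in\cP$, $P\ne G$, and $r\in\N$. There are polynomials
$b,b_0,\dots,b_l$ on $V$ and operators $A_0,\dots,A_l\in\cD(X)$ such that
\begin{equation}\label{e:functional}
b(\gL+\nu)\,\hat f(P,\gL,\nu)=\sum_ib_i(\gL+\nu)\,
\widehat{A_if}(P,\gL,\nu+r\omega)
\end{equation}
for all $f$ and $\gL$. The part of $b(\gL+\nu)$ of highest degree in $\nu$ is
nonzero and independent of $\gL$.
\end{lemma}

\begin{proof}
For a $K\cap M$-finite $\phi\in L^2_\gL(X_P)$, put
$e(\phi,\nu)=a^{\nu+\rho_P}\phi(y)$ on $O_P$, and zero elsewhere. The
polynomial $p=(p_P\circ\gs)^r$ is $M$-invariant. On $O_P$ it is the sum of
$a^{r\omega}$ and finitely many terms $q(n)p'(y)a^{r\omega-\eta}$, where
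$\eta\neq0$ is a sum of roots of $\fn$ and $q(ana^{-1})=a^\eta q(n)$. Hence
$p\,e(\phi,\nu-r\omega)$ is the sum of $e(\phi,\nu)$ and terms
$q(n)\phi'(y)a^{\nu-\eta+\rho_P}$, with $\phi'\in\cD(X_P)\phi$.

By (\ref{e:triang}), $\Delta$ acts on such a term as
$\Delta_{X_P}+\inp{\nu-\eta}{\nu-\eta}$, plus an operator which lowers $\eta$
and does not depend on $\nu$. Put
\[
\Pi=\prod_{\eta\ne0}\ \prod_{\gl\in S}
\big(\Delta-\inp{\gL+\gl}{\gL+\gl}-\inp{\nu-\eta}{\nu-\eta}\big),
\]
where $\eta$ runs through the finitely many nonzero weights that can arise. By
Lemma \ref{l:shift} for $X_P$, we can choose $S$ independently of $\gL$ so
that $\Pi$ removes all terms with $\eta\ne0$. Then
$\Pi\,p\,e(\phi,\nu-r\omega)=e(B\phi,\nu)$ on $O_P$, where $B$ is a
differential operator on $X_P$ depending polynomially on $(\gL,\nu)$. It is
$M$-invariant, so it acts on $\phi$ by a polynomial in $(\gL,\nu)$. Each use
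of the lowering operator costs one degree in $\nu$. The leading part of this
polynomial is therefore $\prod_\eta(2\inp\nu\eta)^{|S|}$.

If $-\Re\nu$ is near a large multiple of $\omega$, all functions vanish to
high order at the boundary of $O_P$, and the identity holds on $X$. Now take
the inner product with $f$ and continue analytically.
\end{proof}

\section{Flensted-Jensen functions and estimates}\label{s:FJ}
In this section and the next we assume that $\fq$ has a Cartan subspace
$\ft\subset\fk$. A root of $\ft$ in $\fg_\C$ is called \emph{noncompact} if
its root space is not contained in $\fk_\C$. A regular $\gL\in i\ft^*$
determines a positive system. Let $\fu$ be the sum of the positive root
spaces, $\rho$ and $\rho_c$ the half sums of the roots in $\fu$ and
$\fu\cap\fk_\C$, and $\ga_1,\ga_2,\dots$ the simple roots. Put
\[
\gl_i=\inp\gL{\ga_i},\qquad \tau_0=\gL+\rho-2\rho_c,\qquad
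\kappa(\gL)=\min\{\inp\gL\ga:\ga>0\text{ noncompact}\}.
\]
Since the simple root spaces generate $\fu$, the minimum is attained at a
simple root. It is $\infty$ if $X$ is compact. In the span of the roots, fix
highest weights $\varpi_i$ of finite dimensional representations of $G$, with
$\inp{\varpi_i}{\ga_j}=0$ for $j\ne i$ and $\inp{\varpi_i}{\ga_i}\ge1$.
Linear forms on $\ft$ are extended by zero on its orthogonal complement.

The highest weights of the $K\cap H$-spherical representations of $K$ are the
dominant elements of a lattice $\Gamma_0\subset i\ft^*$. We call $\gL$
\emph{good} if $\tau_0\in\Gamma_0$ and all $\gl_i\ge C_0$. The large constant
$C_0$ will be fixed in the next section. For good $\gL$, let $(\tau_0,E)$ be
the representation of $K$ with highest weight $\tau_0$, and $v$ a highest
weight vector of length one. Take $A^d=\exp i\ft$ and $\fn^d=\fu\cap\fg^d$,
and put
\begin{equation}\label{e:FJ}
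\psi_\gL(x)=\int_{K\cap H_e}e_\gL(k^{-1}x)\,\tau_0(k)v\,dk\qquad(x\in X^d).
\end{equation}
We shall use the following known facts.
\begin{enumerate}
\item[(i)] For any finite dimensional representation of $K$, restriction to
$\exp(\fp\cap\fq)$ identifies the smooth $H^d$-equivariant functions on $X^d$
with the smooth $K$-equivariant functions on $G/H_e$. This identification
commutes with $\D(X)$. The function (\ref{e:FJ}) is $H^d$-equivariant, and it
gives a function $\psi_\gL:X\to E$ with eigenvalue $\gL$; see \cite{FJ}.
\item[(ii)] The components of $\psi_\gL$ generate an irreducible
subrepresentation $\pi_\gL$ of $L^2(X)$. If $|\inp\gL\ga|\ge C_0$ for all
roots, then $L^2_\gL(X)$ is the multiplicity free sum of the distinct spaces
$\pi_{w\gL}$, with $w\in W$ and $w\gL$ good; see \cite{OM} and \cite{Vo}.
\item[(iii)] Let $\fz$ be the centralizer of $\ft$ in $\fg_\C$. The complex
conjugate of $\pi_\gL$ is the derived functor module attached to
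$\fz\oplus\fu$ and $\gL-\rho$. Its infinitesimal character is
$\gL+\rho_\fz$. It contains $\tau_0$ once, and the highest weight of each of
its $K$-types is $\tau_0$ plus a sum of weights of $\fu\cap\fp_\C$; see
\cite{Vo} and \cite{VZ}, Thm.~5.3.
\end{enumerate}
The number $\|\psi_\gL(o)\|^2$ is the value at $\tau_0+\rho_c$ of
Harish-Chandra's $c$-function for $H^d$. The Gindikin--Karpelevich formula
therefore gives
\begin{equation}\label{e:origin}
\|\psi_\gL(o)\|\ge(2+|\gL|)^{-C}.
\end{equation}

\begin{lemma}\label{l:decay}
For good $\gL$ and $u\in U(\fg)$,
\[
\|L_u\psi_\gL(x)\|\le C_u(2+|\gL|)^{\deg u+C}\,e^{-c\kappa(\gL)(|x|-C)_+}.
\]
In particular, $\gL\in\cE_s(X)$ for $0\le s\le c\kappa(\gL)-C$.
\end{lemma}

\begin{proof}
Let $v_i$ be a unit highest weight vector of weight $\varpi_i$, for an inner
product invariant under $\fk+i\fp$. Write $\gL+\rho=\sum m_i\varpi_i$ modulo
the center, so that $m_i\ge c\gl_i$. For $Y\in\fp\cap\fq$ we have
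$e_\gL(\exp Y\cdot o)=\prod_i\|e^{-Y}v_i\|^{-m_i}$. The involution $\theta$ is
implemented by a unitary operator fixing $v_i$. Hence, by Jensen's inequality,
\begin{equation}\label{e:cosh}
\|e^{-Y}v_i\|^2=\inp{\cosh(2Y)v_i}{v_i}\ge\cosh(2\|Yv_i\|)\ge1.
\end{equation}
Since $\fz\cap\fp\cap\fq=0$, the element $Y$ has a component of length at
least $c|Y|$ in the root space of $-\ga$, for some noncompact $\ga>0$. Some
$\ga_i$ occurring in $\ga$ satisfies $\gl_i\ge c\kappa(\gL)$, and for this $i$
we have $\|Yv_i\|\ge c|Y|$. This proves the estimate for $u=1$. The lift of
$\psi_\gL$ to $G$ is an eigenfunction of a fixed right invariant elliptic
operator of order two, with eigenvalue $O(1+|\gL|^2)$. The general case now
follows from local elliptic estimates.
\end{proof}

The next lemma is the reason why $D$ may vanish on series near the noncompact
walls. Extensions of the integral (\ref{e:FJ}) of a related kind occur in
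\cite{Os}.

\begin{lemma}\label{l:jet}
Let $\gL$ be good, $\beta$ a noncompact simple root, and $t=\inp\gL\beta$.
There is a smooth function $\psi'_\gL:G/H_e\to E$ such that
\[
D\psi_\gL'=D(\gL)\psi'_\gL+(\partial_\beta D)(\gL)\psi_\gL\quad(D\in\D(X)),
\qquad \|\psi'_\gL(x)\|\le C_te^{Ct|x|}.
\]
The constant $C_t$ depends on $\gL$ only through $t$.
\end{lemma}

\begin{proof}
Let $\fc=\ker\beta\subset\ft$, let $L$ be the connected semisimple part of its
centralizer in $G$, and put $X'=L/(L\cap H)_e$. This is a noncompact symmetric
space of rank one. Let $Q$ be the standard parabolic subgroup of $G^d$
attached to $\beta$, and $U$ its unipotent radical. Then
$X^d\simeq U\times\exp i\fc\times X'^d$. Define $\Psi$ by the integral
(\ref{e:FJ}), taken over $(K\cap H\cap L)_e$ only. It has values in the space
$E'$ of $U\cap H^d$-fixed vectors in $E$, and
\begin{equation}\label{e:stages}
\Psi(uay)=a^{\gL+\rho}\Psi(y),\qquad
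\psi_\gL(x)=\int_{K\cap H_e}\tau_0(k)\Psi(k^{-1}x)\,dk.
\end{equation}
On $X'^d$, the function $\Psi$ is the integral (\ref{e:FJ}) for $X'$ and the
restriction $\gL'$ of $\gL$. The corresponding representation of $K\cap L$ is
$E'$, twisted by the determinant of the adjoint action on the Lie algebra of
$U\cap H^d$. For each $t$, only finitely many such functions on $X'$ occur.

On a fixed $K\cap L$-type, $\Delta_{X'}$ agrees with an elliptic operator with
analytic coefficients. Such an operator is surjective on a connected
noncompact manifold, by \cite{Ma}. After averaging over $K\cap L$ we obtain an
equivariant function $\Psi'$ with
\[
(\Delta_{X'}-\inp{\gL'}{\gL'})\Psi'=2t\,\Psi.
\]
The radial equation has a regular singularity at infinity with exponents
$O(t)$, and the weights of the $K\cap L$-type are $O(t)$. Hence the function
on $X'^d$ that corresponds to $\Psi'$ is bounded by $C_te^{Ct\,d(y,o)}$.

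Extend $\Psi'$ to $X^d$ and define $\psi'_\gL$ by the two formulas in
(\ref{e:stages}). On functions satisfying the first formula, $D$ acts as the
polynomial in $\Delta_{X'}$ given by the restriction of $D$ to the line
$\gL+\C\beta$. This gives the differential equations. The function
$h\mapsto\tau_0(h)\Psi'(h^{-1}x)$ on $H^d$ transforms on the right by the
modular character of the identity component of the parabolic subgroup
$Q\cap H^d$. Thus $\psi'_\gL$ is $H^d$-equivariant, and it defines a function
on $G/H_e$.

Finally, let $uay=\exp Y\cdot o$ with $Y\in\fp\cap\fq$. Then $|\log a|$ and
$d(y,o)$ are at most $|Y|$, and $a^{\varpi_i}\le1$ for $\ga_i\ne\beta$, by
(\ref{e:cosh}). Therefore $a^{\gL+\rho}\le e^{Ct|Y|}$, and the estimate
follows.
\end{proof}

\begin{lemma}\label{l:Es}
Let $s\ge C$ and $\gL\in\cE_s(X)$, and put $T=2+|\gL|$.
\begin{enumerate}
\item[\rm(a)] For some $w\in W$ there is a good $\gL_1\in w\gL+\Gamma_0$ in
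the chamber of $w\gL$, with $|\gL_1-w\gL|\le C$ and $\kappa(\gL_1)\ge cs$.
\item[\rm(b)] There is a joint eigenfunction $\phi$ with eigenvalue $\gL$ such
that
\[
\|\phi\|_{L^2(X_1)}\ge T^{-C},\qquad
|L_u\phi(x)|\le C_uT^{\deg u+C}e^{-cs(|x|-C)_+}\quad(u\in U(\fg)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a $K$-finite and $\D(X)$-finite function $h$ has rate $s$ if
$e^{s|x|}h\in L^2(X)$. Since $h=\chi*h$ for some $\chi\in\Ci_c(G)$, all
$L_uh$ then have rate $s$. On a finite dimensional $\D(X)$-module of functions
of large rate, $D^*$ is the adjoint of $D$, so that the module is semisimple.

Let $h\ne0$ be a $K$-finite element of $L^2_\gL(X)$ of rate $s$. Fix $F$, once
and for all, such that $W\mu_F\subset\Gamma_0$ and
$|\inp{\mu_F}\ga|\ge C_0$ for all roots. Let $\mu$ be the conjugate of $\mu_F$
in the chamber of $\gL$. By Lemmas \ref{l:shift} and \ref{l:pieri}, some entry
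of $p_Fh$ has a nonzero component with eigenvalue $\gL+\mu$, of rate $s-C$. By
(ii) there is a good $\gL_1\in W(\gL+\mu)$ such that $\pi_{\gL_1}$ is not
orthogonal to this entry and $\psi_{\gL_1}$ has rate $s-C$. For a noncompact
simple root $\beta$, Lemma \ref{l:jet} gives
\[
(\Delta-\inp{\gL_1}{\gL_1})\psi'_{\gL_1}=2t\,\psi_{\gL_1},\qquad
t=\inp{\gL_1}\beta .
\]
If $s-C>Ct$, we could pair this equation with $\psi_{\gL_1}$ and integrate by
parts, which would give $\psi_{\gL_1}=0$. This proves (a).

For $\xi\in V$, let $\psi^0_\xi(x)=\int_{K\cap H_e}e_\xi(k^{-1}x)\,dk$. Then
$\psi^0_{\gL_1}=\inp{\psi_{\gL_1}}{\psi_{\gL_1}(o)}/\|\psi_{\gL_1}(o)\|^2$,
and this function generates $\pi_{\gL_1}$. Hence, for some entry $p$ of $p_F$,
the function $\bar p\,\psi^0_{\gL_1}$ has a nonzero component with eigenvalue
$\gL$. Let $S$ be as in Lemma \ref{l:shift} for $\bar p$. From a fixed finite
list of operators with rational coefficients we can choose a $D_0$ which
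separates the $W$-orbits of the points $\gL_1+\gl$, $\gl\in S$. Let $S'$
consist of the $\gl\in S$ with $\gL_1+\gl\notin W\gL$, and put
\[
\phi_\xi=\prod_{\gl\in S'}\big(D_0-D_0(\xi+\gl)\big)\,(\bar p\,\psi^0_\xi),
\qquad\phi=\phi_{\gL_1}.
\]
Then $\phi$ is nonzero and has eigenvalue $\gL$. The upper bound follows from
Lemma \ref{l:decay} and (\ref{e:origin}).

Only finitely many families $\phi_\xi$ occur. The data
$(\fg_\C,\gs,\theta,\ft_\C)$ can be defined over $\overline{\mathbb Q}$, and
so can a basis of the span of the conjugate entries of $p_F$; we take $\bar p$
from such a basis. The Taylor coefficients of $\phi_\xi$ at $o$ are then
polynomials in $\xi$ with algebraic coefficients. Finitely many of them
generate the same ideal as all of them, and one of these is nonzero at the
lattice point $\gL_1$. By Liouville's inequality its absolute value there is
at least $T^{-C}$. Together with the upper bounds for the derivatives, this
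gives the lower bound in (b).
\end{proof}

\section{A uniform lower bound for matrix coefficients}\label{s:lower}
Let $e_0$ be the projection of $\pi_\gL$ onto the span of the components of
$\psi_\gL$. We identify $K$-types with their highest weights.

\begin{prop}\label{p:lower}
If $C_0$ is large enough, there is a $k$ such that for every good $\gL$ and
every $u\in\pi_\gL$ which is $K$-isotypic of type $\tau$,
\[
\sup\{\|e_0\pi_\gL(g)u\| : |g|\le k\log(2+|\tau|)\}\ \ge\ (2+|\tau|)^{-k}\|u\|.
\]
\end{prop}

For a single representation, bounds of this kind are a form of the
Casselman--Wallach theorem, see \cite{BK}. We need the uniformity in $\gL$.

The assertion is unchanged by complex conjugation, so we work with the
representation $\pi$ described in (iii). Fix $s$ such that $e^{-(s-1)|g|}$ is
integrable. For $\epsilon>0$, put
\[
\varrho=\int_G\pi(g)^{-1}e_0\pi(g)\,e^{-s|g|}\,dg,\qquad
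\Phi=\log(\varrho+\epsilon).
\]
These bounded operators commute with $K$, and
$\pi(g)^{-1}\varrho\,\pi(g)\le e^{s|g|}\varrho$. By L\"owner's theorem the
logarithm is operator monotone. Hence
$\|\pi(g)^{-1}\Phi\pi(g)-\Phi\|\le s|g|$, and on the $K$-finite vectors
\begin{equation}\label{e:lip}
\|[\Phi,\pi(Y)]\|\le s|Y|\qquad(Y\in\fp).
\end{equation}
Let $\gf(\tau)$ be the least eigenvalue of $\Phi$ on the isotypic component
$\pi(\tau)$. It suffices to prove that
\begin{equation}\label{e:phi}
\gf(\tau)\ge-C\log(2+|\tau|),
\end{equation}
with $C$ independent of $\epsilon$ and $\gL$. The Casimir element shows that
$\|\pi(Y)u\|\le C(1+|\tau|)|Y|\|u\|$ on $\pi(\tau)$. Restricting the integral
to $|g|\le c/(1+|\tau_0|)$, we obtain (\ref{e:phi}) for $\tau=\tau_0$. We
shall move from $\tau$ to $\tau_0$ in small steps.

For a $K$-type $\tau$ of $\pi$, put $n_i(\tau)=\inp{\tau-\tau_0}{\varpi_i}$.
By (iii), this is a nonnegative integral multiple of
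$\inp{\ga_i}{\varpi_i}$, and $|\tau-\tau_0|\le C\sum n_i(\tau)$. Let
$\gamma(\tau)$ be the eigenvalue of the Casimir element of $K$ on $\tau$,
minus its eigenvalue on $\tau_0$. Then
\begin{equation}\label{e:energy}
\gamma(\tau)=2\inp\gL{\tau-\tau_0}+|\tau-\tau_0|^2+O(|\tau-\tau_0|)
\ \asymp\ \sum_in_i(\tau)\big(\gl_i+n_i(\tau)\big),
\end{equation}
for large $C_0$. Below, a small constant $\eps_0$ is chosen first, then a
smaller constant $\eps$, and finally $C_0$.

\begin{lemma}\label{l:step}
Let $I$ be a set of indices, and $\tau$ a $K$-type of $\pi$ with $n_j(\tau)=0$
and $|\tau-\tau_0|\le\eps_0\gl_j$ for all $j\in I$. Put
$\ell=\max_{j\notin I}(\gl_j+n_j(\tau))$. Let $i\notin I$ and
$n=n_i(\tau)>0$, and assume one of the following conditions:
\[
{\rm(A)}\quad n\ge\eps\ell;\qquad\qquad
{\rm(B)}\quad\gl_i\ge\ell/2\ \text{ and }\ |\tau-\tau_0|\le\eps_0\gl_i.
\]
Then $\pi$ has a $K$-type $\tau'$ with $n_j(\tau')=0$ for $j\in I$, and
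\[
\gamma(\tau')\le\gamma(\tau)-n/2,\qquad\gf(\tau')\le\gf(\tau)+C/n.
\]
In case {\rm(B)}, $n_i(\tau')<n$ and $n_j(\tau')\le n_j(\tau)$ for all $j$.
\end{lemma}

\begin{proof}
Write $\varpi=\varpi_i$ and $\xi=\gL+\rho_\fz$. Let $F$ be the irreducible
representation of $G$ with lowest weight $-\varpi$, with an inner product
invariant under $\fk+i\fp$. Its other weights are of the form $-\varpi+\eta$,
where $\eta|_\ft$ is a sum of simple roots in which $\ga_i$ occurs. Let
$\Omega$ be the Casimir element, and consider on $\pi\otimes F$ the operator
\[
A=|\xi-\varpi|^2-|\rho_\fg|^2-(\pi\otimes F)(\Omega).
\]
By \cite{Ko}, it is killed by a polynomial of degree at most $d=\dim F$ whose
roots are the numbers $|\xi-\varpi|^2-|\xi+\nu|^2$, with $\nu$ a weight of
$F$. The root $0$ is simple, and all other roots are at most $-c\gl_i$.

In the cross terms of $(\pi\otimes F)(\Omega)$, the sum over a basis of $\fp$
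is skew Hermitian. The sum over a basis of $\fk$ is Hermitian, and equals the
Casimir operator of $K$ on $\pi\otimes F$ minus those on the two factors. This
determines the Hermitian part $\Re A$.

Let $\delta$ be the $K$-type with extremal weight $\tau-\varpi$, and let $\cH$
be the $\delta$-isotypic component of $\pi\otimes F$. It is finite dimensional
and stable under $A$ and $\Phi\otimes1$, and it is the orthogonal sum of the
spaces $\cH(\tau')=\cH\cap(\pi(\tau')\otimes F)$. By \cite{PRV}, $\delta$
occurs in $\tau\otimes F$. Since $|\delta-\tau|\le|\varpi|$, computation of
the Casimir eigenvalues gives
\begin{equation}\label{e:ReA}
\Re A=2n+\gamma(\tau')-\gamma(\tau)+O(1)\quad\text{on }\cH(\tau').
\end{equation}
In case (B) the weight $\tau-\varpi$ is dominant. Then only the $K$-type of
the lowest weight vector of $F$ contributes to $\cH(\tau)$, and on $\cH(\tau)$
we have exactly
\[
\Re A=2\inp{\tau+2\rho_c}\varpi-2\inp{\gL+\rho}\varpi=2n.
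\]

The weight $\tau-\varpi$ is positive on all positive roots of $\fk_\C$ which
involve some $\ga_j$ with $j\in I$. It is therefore carried to $\delta$ by
reflections which fix these $\varpi_j$. If $\cH(\tau')\ne0$, then
$\delta-\tau'$ is a weight of $F$. It follows that $n_j(\tau')\le0$, hence
$n_j(\tau')=0$, for $j\in I$. Consequently
$|\gamma(\tau')-\gamma(\tau)|\le C\ell$, and $\|\Re A\|\le C\ell$ on $\cH$. In
case (B), each $\tau'\ne\tau$ that occurs has the form $\tau-\eta$. It
satisfies the last assertion of the lemma, as well as
$\gamma(\tau')\le\gamma(\tau)-c\gl_i\le\gamma(\tau)-n/2$.

With respect to an orthogonal decomposition of $\cH$ into at most $d$
summands, $A$ is block triangular with real scalars on the diagonal. Hence
$\|A\|\le C\|\Re A\|\le C\ell$. We claim that
\begin{equation}\label{e:semigroup}
\|e^{tA}\|\le C(1+tn)^d\qquad(t\ge0).
\end{equation}
The triangular form gives the bound $C(1+t\ell)^d$, which suffices in case
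(A). In case (B) the nonzero roots are at most $-c\ell$. The spectral
projection onto $\ker A$ then has norm at most $C$, and on the complementary
invariant subspace $e^{tA}$ has norm at most $C(1+t\ell)^de^{-ct\ell}$. This
proves the claim.

Call $\tau'$ \emph{low} if $\cH(\tau')\neq0$ and
$\gamma(\tau')\le\gamma(\tau)-n/2$. On all other $\cH(\tau')$ we have
$\Re A\ge n$. In case (B) this was shown above. In case (A) it follows from
(\ref{e:ReA}), because $n\ge\eps C_0$ is large.

Suppose now that $w>0$, and that $\gf(\tau')\ge\gf(\tau)+w$ for all low
$\tau'$. Fix a real $\chi_0\in\Ci_c(-1,1)$ with $\chi_0(0)=1$, and put
$\chi=\chi_0((\Phi-\gf(\tau))/w)\otimes1$. Then $\Re A\ge n$ on the range of
$\chi$. By (\ref{e:lip}) and Fourier inversion of $\chi_0$, we have
$\|[\chi,A]\|\le C/w$. Choose a unit vector $x_0\in\cH(\tau)$ with
$\chi x_0=x_0$, and put $y(t)=\chi e^{tA}x_0$. By (\ref{e:semigroup}),
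\[
\frac d{dt}\|y(t)\|\ge n\|y(t)\|-\frac Cw(1+tn)^d,
\qquad\text{so that}\qquad e^{-nt}\|y(t)\|\ge1-\frac C{wn}.
\]
The left side tends to $0$ as $t\to\infty$. Thus $w\le C/n$. It follows that
there is a low $\tau'$ with $\gf(\tau')\le\gf(\tau)+C/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Start with the given $\tau$ and $I=\varnothing$, and put $T=2+|\tau|$. Apply
case (A) of the lemma as long as possible. At each such step
$\gamma(\tau)\le Cn^2$, so that $\gf$ increases by at most
$C(\gamma(\tau)-\gamma(\tau'))/\gamma(\tau)$. The total increase is
$O(\log T)$.

When (A) no longer applies, choose $i\notin I$ with $\gl_i$ maximal. Then
$\gl_i\ge\ell/2$, and $\gamma(\tau)\le C\eps\gl_i^2$ by (\ref{e:energy}), with
$C$ independent of $\eps$. Since $\gamma$ decreases at every step, we have
$|\tau-\tau_0|\le\eps_0\gl_i$ now and at all later steps, provided $\eps$ is
small enough. Apply case (B) until $n_i=0$. The total increase of $\gf$ is
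bounded by a harmonic sum, and is again $O(\log T)$. Now add $i$ to $I$ and
repeat.

After a bounded number of rounds we reach $\tau_0$. Hence
$\gf(\tau_0)\le\gf(\tau)+C\log T$ for the original $\tau$. As
$|\tau_0|\le CT$, this proves (\ref{e:phi}).
\end{proof}

\section{Asymptotic solutions and cuspidality}\label{s:asymp}
We return to an arbitrary $X$. The implication from (a) to (b) in Theorem
\ref{t:main} will be derived from the following statement, which is suited to
induction.

\begin{prop}\label{p:key}
For every $N$ there is a $j$ with the following property. Let $T\ge j$, and
let $D\in\D(X)$ be given by a polynomial of degree at most $N$, with
coefficients of absolute value at most $T$. Assume that
\begin{equation}\label{e:hyp}
\|D\|_{P,\gL}\ge T^{-1}(2+|\gL|)^{-N}\qquad(P\in\cP,\ \gL\in\cE_N(X_P)).
\end{equation}
If $\|f\|_j\le T$ and $\|Df\|\le T^{-j}$, then $\|f\|\le T^{-1}$.
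\end{prop}

The proof will be completed in the next section. By induction on the
dimension, we may assume the result for all $X_P$ with $P\ne G$. Suppose that
it fails for $X$ and some $N$. For each $n$, let $(T_n,D_n,f_n)$ be a
counterexample with $j=n$. By approximation we may take $f_n\in\Ci_c(X)$, at
the expense of a factor $2$ in the inequalities.

Fix a free ultrafilter on $\N$. A statement about sequences is meant to hold
for all $n$ in some set of the ultrafilter. A sequence of numbers $z_n$ is
\emph{moderate} if $|z_n|\le T_n^M$ for some $M$, and \emph{negligible} if
$|z_n|\le T_n^{-M}$ for every $M$. The moderate sequences modulo the
negligible ones form Robinson's asymptotic field $\K\supset\C$, see \cite{LR}.
It carries a complex conjugation. It is algebraically closed, because the
roots of a monic polynomial with moderate coefficients are moderate.

Let $\cQ$ be the space of sequences $h_n\in\Ci_c(X)$ with all $\|h_n\|_j$
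moderate, modulo those with $\|h_n\|$ negligible. For the latter, all
$\|h_n\|_j$ are negligible, by (\ref{e:interp}). Thus $\cQ$ is a module over
$\K\otimes\cD(X)$, and in particular over the Noetherian ring
$\D_\K=\K\otimes\D(X)$. The counterexamples define $D\in\D_\K$ and $f\in\cQ$
with
\[
f\ne0,\qquad Df=0.
\]
From now on we mostly omit the index $n$.

\begin{defi}
An element $h\in\cQ$ is \emph{cuspidal} if the following holds for every
$P\ne G$, every $q$ and $B$, and all sufficiently large $r$. For all sequences
$k\in K$ and all moderate sequences $\nu$ with $|\Re\nu-r\omega|\le B$, the
sequence $\|(L_kh)^q_P(\nu)\|$ is negligible.
\end{defi}

By (\ref{e:interp}) and (\ref{e:moment}), the same then holds for each norm
$\|\cdot\|_j$. On $O_P$, an element of $\cD(X)$ is a sum of products of a
polynomial differential operator on $N$, a character of $A_P$, and an element
of $S(\fa_P)\otimes\cD(X_P)$. Integration by parts, which is allowed for large
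$r$, shows that the cuspidal elements form a $\K\otimes\cD(X)$-submodule.

\begin{lemma}\label{l:cusp}
The element $f$ is cuspidal.
\end{lemma}

\begin{proof}
Since $DL_kf=0$, we may ignore $k$. We use induction on the weighted degree of
$q$. By (\ref{e:triang}), $(Df)_P^q(\nu)$ is the sum of
$\mu_P(D:\nu)f_P^q(\nu)$ and of terms which involve only moments of lower
degree, at the points $\nu-\eta_i$. Here $\mu_P(D:\nu)\in\D(X_P)$ denotes the
value of $\mu_P(D)$ at $\nu$. Thus, for large $r$, the norm of
$\mu_P(D:\nu)f_P^q(\nu)$ is negligible, uniformly on the complex unit ball $U$
around a given moderate $\nu_0$ with $|\Re\nu_0-r\omega|\le B$.

The $\gs\theta$-stable parabolic subgroups of $M$ correspond to those of $G$
that are contained in $P$. Let $Q$ be one of the latter, and let
$\gL\in\cE_N(X_Q)$. Expand $D(\gL+\nu'+\nu)$ in the variable
$\nu'\in\fa_Q^*\ominus\fa_P^*$. By (\ref{e:hyp}), some coefficient is a
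polynomial in $\nu$ whose supremum on $U$ is at least
$T^{-M_1}(2+|\gL|)^{-N}$, with $M_1$ independent of $\gL$ and $n$. A
polynomial of degree at most $N$ is smaller than $\epsilon$ times its supremum
only on a subset of $U$ of measure $O(\epsilon^{1/N})$. Sum over the lattice
of the $\gL$. We find numbers $N'$ and $M_2$, the first depending only on $N$
and $X$, and a subset of $U$ of at least half the measure, on which
$\mu_P(D:\nu)$ satisfies the hypotheses of Proposition \ref{p:key} for $X_P$,
with $(N,T)$ replaced by $(N',T^M)$, for every $M\ge M_2$.

Let $j$ be the index given by the proposition for $X_P$ and $N'$. For large
$r$, the norm $\|f_P^q(\nu)\|_j$ is moderate on $U$, by (\ref{e:moment}).
Hence $\|f_P^q(\nu)\|$ is uniformly negligible on half of $U$. Its logarithm
is subharmonic, so it is negligible at the center $\nu_0$.
\end{proof}

Let $V_\K=\K\otimes V$. For a finite tuple $h$ of elements of $\cQ$, let
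$Z(h)\subset V_\K$ be the zero set of the annihilator $\Ann h$ in $\D_\K$. The
measure $m_h$ is the sum of the measures of the entries.

\begin{lemma}\label{l:spec}
For each $P\ne G$ there is a polynomial $b_P$, with leading part as in Lemma
\ref{l:functional}, such that the following holds for every tuple $h$ of
cuspidal elements. Let $\cS_P(h)$ be the set of points of $Z(h)$ that are
represented by moderate sequences $\gL+\nu$, with $\gL\in\cE_0(X_P)$ and
$\nu\in i\fa_P^*$, such that
\[
b_P(\gL+\nu)\text{ is negligible, if }P\ne G;\qquad
\|\pr_\gL h\|\text{ is not negligible, if }P=G.
\]
Then every element of $\D_\K$ which vanishes on all $\cS_P(h)$ kills $h$. In
particular, $\Ann h$ is a radical ideal, and the union of the sets
$W\cS_P(h)$ is Zariski dense in $Z(h)$.
\end{lemma}

\begin{proof}
Let $P\ne G$, $\nu_0\in i\fa_P^*$ and $\phi\in\Ci_c(X_P)$. Consider the
function $\chi(n)\chi'(a)a^{\nu_0+\rho_P}\phi(y)$ on $O_P$, where $\chi$ and
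$\chi'$ are fixed bump functions with small support. Its transform is
$\pr_\gL\phi$ times a factor which is bounded below for $|\nu-\nu_0|\le1$.
Apply (\ref{e:planch}) to the $U(\fk)$-derivatives of this function, and use
the Sobolev lemma on $K$. For a fixed $j$ we obtain
\begin{equation}\label{e:mass}
\sum_\gL\int_{|\nu-\nu_0|\le1}|\pr_\gL\phi|^2_{P,\gL,\nu}\,d\nu
\le C(1+|\nu_0|)^j\|\phi\|_j^2.
\end{equation}
This extends to all $\phi$ with $\|\phi\|_j<\infty$. By Taylor expansion it
also holds if $\phi=\phi(\nu)$ is holomorphic on the polydisc of radius $2$
around $\nu_0$, with the supremum of $\|\phi(\nu)\|_j$ on the right.

Fix an integer $r$ beyond the bound $r_0$ of (\ref{e:moment}), for $q=1$, this
$j$ and a large $B$. Let $b_P$ and the $A_i$ be given by Lemma
\ref{l:functional} for this $r$. The norms
$\|(A_iL_kh)_P(\nu+r'\omega)\|_j$, for moderate $\nu$ with $|\Re\nu|<B$, are
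moderate for $r'\ge r$ and negligible for large $r'$. By finitely many
applications of the three circles theorem, they are negligible for $r'=r$ and
$|\Re\nu|\le B/2$. It now follows from (\ref{e:functional}) and (\ref{e:mass})
that, for every $M$, the integral of $|b_P|^2$ against the $P$-part of $m_h$
over $|\gL+\nu|\le T^M$ is negligible.

Let $D_1,\dots,D_l$ generate $\Ann h$, and let $D'\notin\Ann h$. The total
mass of $|D'|^2m_h$ is not negligible, whereas every invariant polynomial has
a moderate norm in $L^2(m_h)$. Hence, for suitable $M$ and $M'$, a set of
non-negligible $m_h$-measure remains after we remove the points with
$|\gL+\nu|>T^M$, the points with $|D'(\gL+\nu)|<T^{-M}$, and the points with
$P=G$ and $\|\pr_\gL h\|<T^{-M'}$. Put $b_G=0$. The integral of
$|b_P|^2+\sum|D_i|^2$ over the remaining set is negligible, so this function
is negligible at some point of the set. This gives a point of some $\cS_P(h)$
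at which $D'\ne0$.
\end{proof}

\section{The a priori estimate and global solvability}\label{s:suff}

\begin{proof}[Completion of the proof of Proposition \ref{p:key}]
Replacing $f$ by a suitable nonzero element of $\D_\K f$, we may assume that
$\Ann f$ is prime. Then $Z(f)=WZ$, with $Z\subset V_\K$ irreducible. The
element $f$ is still cuspidal and killed by $D$.

\medskip\noindent\emph{Step 1: translates of $Z$.}
Lemma \ref{l:shift} remains valid over $\K$. By the Nullstellensatz, so does
the first assertion of Lemma \ref{l:pieri}, since for $D$ of bounded degree
its hypothesis and conclusion are polynomial equations in $(D,\xi)$. The first
lemma gives $Z(p_Ff)\subset WZ+S$. The second shows that each element of
$\Ann(p_Ff)$ vanishes on $Z+w\mu_F$ for some $w$. A vector space over $\K$ is
not a finite union of proper subspaces, so one $w$ serves for all elements.
By dimension, $Z+w\mu_F$ is an irreducible component of $Z(p_Ff)$.

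Thus there is a set $\Theta\subset V_\R$, Zariski dense in $V$, such that for
each $\eta\in\Theta$ the variety $Z+\eta$ is a component of $Z(h_\eta)$, where
$h_\eta=p_Ff$ for some $F$. The tuple $h_\eta$ is cuspidal. By Lemma
\ref{l:spec}, one of the finitely many sets $w\cS_P(h_\eta)$ meets $Z+\eta$ in
a dense subset. We shrink $\Theta$, keeping it Zariski dense, so that $(w,P)$
is independent of $\eta$. After replacing $Z$ and $\Theta$ by their images
under $w^{-1}$, we have $w=1$.

\medskip\noindent\emph{Step 2: $P=G$.}
Let $\iota$ be the conjugation of $V_\K$ which fixes $i\ft_P^*+i\fa_P^*$. It
fixes the points of $\cS_P(h_\eta)$, and hence it preserves $Z+\eta$. Let
$\eta_\fa$ be the component of $\eta$ in $\fa_P^*$. Then
$\iota Z=Z+2\eta_\fa$ for all $\eta\in\Theta$. So $Z$ is invariant under
translation by all differences $2(\eta-\eta')_\fa$, and therefore by their
$\K$-linear span $\K\otimes\fa_P^*$. If $P\ne G$, then $b_P$ vanishes on
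$Z+\eta$, hence on a translate of $\K\otimes\fa_P^*$. This is impossible, in
view of the leading part of $b_P$. Thus $P=G$.

\medskip\noindent\emph{Step 3: good parameters.}
There are only finitely many hyperplanes $\inp\xi\ga=t$ with $\ga$ a root,
$t\in\inp\Gamma\ga$ and $|t|<C_0$. Since $\Theta$ is Zariski dense, we can fix
$\eta\in\Theta$ such that $Z+\eta$ lies in none of them. Write
$h=h_\eta=p_Ff$. By (ii) in Section \ref{s:FJ}, some $W$-conjugate $Z'$ of
$Z+\eta$ has a dense subset $\cS$ with the following properties. Each
$\gL\in\cS$ is a sequence of good parameters in one fixed chamber. It lies on
no other component of $Z(h)$, and the projection of $h$ to $\pi_\gL$ is not
negligible.

\medskip\noindent\emph{Step 4: $\kappa$ is bounded on $\cS$.}
By Lemmas \ref{l:shift} and \ref{l:decay}, there is a number $s_1$, depending
only on $F$ and $N$, with the following property. If $\gL$ is good and
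$\kappa(\gL)\ge s_1$, if $v\in\pi_\gL$ is $K$-finite, and if $p$ is an entry
of $p_F$, then $e^{N|x|}u\in L^2(X)$ for all $u\in\D(X)\bar pv$.

Suppose that $\kappa(\gL)\ge s_1$ for some $\gL\in\cS$. Choose $p$ and
$K$-finite unit vectors $v\in\pi_\gL$ such that $\inp f{\bar pv}$ is not
negligible. Let $S$ be as in Lemma \ref{l:shift} for $\bar p$, and put
\[
u=\prod_\gl\big(D^*-\overline{D(\gL+\gl)}\big)\,\bar pv,
\]
where the product is over the $\gl\in S$ with $D(\gL+\gl)\ne0$ in $\K$. Since
$Df=0$, the sequence $\inp fu$ is not negligible, so $u_n\ne0$. The finite
dimensional space $\D(X)u_n$ contains a joint eigenfunction. Its eigenvalue
lies in $\cE_N(X)$ and in $W(\gL_n+S)$. As $u$ is killed by the product of the
omitted factors, the value of $D$ at this eigenvalue is negligible. This
contradicts (\ref{e:hyp}) for $P=G$.

\medskip\noindent\emph{Step 5: the contradiction.}
By Step 4, $\cS$ is covered by finitely many hyperplanes $\inp\xi\beta=t$,
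with $\beta$ a noncompact simple root and $t\in\R$. One of them contains $Z'$.
Fix $\gL\in\cS$. Choose a polynomial on $V_\K$ which equals $1$ at $\gL$,
vanishes on the other components of $Z(h)$, and vanishes to second order at
the other points of $W\gL$. Multiply it by $\inp\xi\beta-t$ and sum over $W$.
Since $\gL$ is regular and $\Ann h$ is radical, we obtain a $D_1\in\Ann h$
with
\[
D_1(\gL)=0,\qquad(\partial_\beta D_1)(\gL)\ne0.
\]

There are an entry of $h$ and a moderate sequence of $K$-types such that the
corresponding isotypic component $h'\in\cQ$ has a non-negligible projection
$u$ to $\pi_\gL$. Let $g$ be any sequence in $G$ with $|g|=O(\log T)$. Then
$L_gh'\in\cQ$ is killed by $D_1$. We pair this equation with $\psi'_\gL$ on
$G/H_e$. The growth of $\psi'_\gL$ is bounded independently of $n$, because
$t$ is fixed. Hence Lemma \ref{l:jet}, applied to $D_1^*$, shows that
$\int_XL_gh'\cdot\overline{\psi_\gL}\,dx$ is negligible. By (\ref{e:origin})
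and Lemma \ref{l:decay}, the $L^2$-norm of $\psi_\gL$ is not negligible. It
follows that $\|e_0\pi_\gL(g)u\|$ is negligible for all such $g$. This
contradicts Proposition \ref{p:lower}.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem \ref{t:main}]
We may assume that $N$ is at least the order of $D$. Let $j$ be given by
Proposition \ref{p:key}, and let $l>j(2j+1)$. Choose $\chi\in\Ci_c(\fg)$ with
integral $1$ and with vanishing moments of orders $1,\dots,l$, and put
$J_tf=\int\chi(Y)L_{\exp(Y/t)}f\,dY$. These operators commute with $D$.

Let $f\in\Ci_R(X)$ with $\|f\|=1$. Put $t_i=2^iC'e^R$, where $C'$ is a large
constant depending on $D$ and $\chi$. Then $f=\sum f_i$, with
$f_0=J_{t_0}f$ and $f_i=(J_{t_i}-J_{t_{i-1}})f$ for $i\geq1$. We have
$\|f_i\|_j\le T_i:=t_i^{2j+1}$. Taylor's formula gives
$\|Df_i\|\le C''t_i^{-l}\|Df\|_{(l)}$ for $i\ge1$, and
$\|Df_0\|\le C''\|Df\|$, with $C''$ independent of $C'$.

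Suppose that $\|Df\|_{(l)}\le t_0^{-l}$. Then $\|Df_i\|\le T_i^{-j}$ for all
$i$, and the proposition gives $\|f\|\le\sum T_i^{-1}<1$, which is false.
Hence $\|f\|\le t_0^l\|Df\|_{(l)}$, and (b) follows.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies global solvability]
By \cite{Tr}, Thm.~38.2, it suffices to prove that $Du=g$ has a smooth
solution near any given compact set, for each smooth $g$, and that $X$ is
$D$-convex.

By (b) for $D^*$ and the Hahn--Banach theorem, for each $g\in L^2(X)$ and each
$R$ the equation $Du=g$ has a distribution solution in the interior of $X_R$.
By the Dixmier--Malliavin theorem, a function $g\in\Ci_c(X)$ is a finite sum
$\sum\chi_i*g_i$, with $\chi_i\in\Ci_c(G)$ and $g_i\in L^2(X)$. Solve
$Du_i=g_i$ on a large ball. Then $\sum\chi_i*u_i$ is a smooth solution near
the given compact set.

For the convexity we show that a compactly supported distribution $f$, with
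$D^*f$ supported in $X_R$, is itself supported in $X_R$; compare \cite{BSconv}
and \cite{BSmc}. By regularization and expansion in $K$-types, we may assume
that $f$ is a smooth $\tau$-spherical function. By \cite{BSpw}, Thm.~3.6, such
a compactly supported function has support in $X_R$ if and only if its Fourier
transform satisfies
\begin{equation}\label{e:PW}
\sup\,(1+|\gl|)^ne^{-R|\Re\gl|}\,\|\pi(\gl)\cF f(\gl)\|<\infty\qquad(n\in\N).
\end{equation}
Here $\Re\gl$ runs through the closed negative chamber, and $\pi$ is a
polynomial which removes the poles of $\cF f$ there.

We have $\cF(D^*f)=\mu\,\cF f$, where $\mu$ is a polynomial matrix whose
eigenvalues are the values of $D^*$ on series with $P$ minimal. For such $P$
the space $X_P$ is compact, so (a) gives $\det\mu\ne0$. Cramer's rule and
Cauchy's formula now yield (\ref{e:PW}) at distance at least $1$ from the
walls. Let $q$ be a polynomial, $\nu$ imaginary, and $\eta$ in the open
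negative chamber. The function $z\mapsto(q\pi\cF f)(\nu+z\eta)$ is of
exponential type in the right half plane, and of type at most $R|\eta|$ along
the real axis. On the imaginary axis it is bounded, uniformly in $\nu$ and
$\eta$. The Phragm\'en--Lindel\"of principle gives (\ref{e:PW}) on the whole
chamber.
\end{proof}

\section{Approximate solutions}\label{s:nec}
It remains to prove the necessity statements. They rest on the following
construction.

\begin{lemma}\label{l:quasi}
There are $c,R_0>0$, depending only on $X$, with the following property. Given
$D$ and $k$ there is an $M_0$, and given in addition $M$ there are $s_0$ and
$T_0$, such that the following holds. Let $s\ge s_0$, $R\ge R_0$, $P\in\cP$,
$\gL\in\cE_s(X_P)$ and $T\geq T_0+|\gL|$. Then there is an $f\in\Ci_R(X)$ with
\[
\|f\|\ge T^{-M_0},\qquad\|f\|_{(k)}\le T^{M_0},\qquad
\|Df\|_{(k)}\le T^{M_0}\big(\|D\|_{P,\gL}+T^{-M}+e^{-csR}\big).
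\]
\end{lemma}

\begin{proof}
Let $\phi$ be the function on $X_P$ given by Lemma \ref{l:Es}(b). Fix nonzero
bump functions $\chi$ on $N$ and $\chi'$ on $A_P$. To an element $u\otimes h$
of $U(\fn)\otimes\Ci(A_P\times X_P)$ we attach the function
$(R_u\chi)(n)a^{\rho_P}h(a,y)$ on $O_P$. Formula (\ref{e:triang}) defines a
compatible action of $\D(X)$ on this tensor product.

For $u$ of weight $\eta$, let $\fa_P$ act on $u\otimes h$ by differentiation
of $h$, conjugated with $a^\eta$, so that $u\otimes a^{\eta+\nu}$ has
eigenvalue $\nu$. We denote this action by $\partial$. It commutes with
$\D(X)$. On the terms of weight $\eta$, the operator $\Delta$ is the sum of
$\Delta_{X_P}+\inp{\partial+\eta}{\partial+\eta}$ and a part which raises the
weight. The latter multiplies $h$ by fixed polynomials.

Fix $\nu_0\in\fa_P^*$ positive on the roots of $\fn$, and call
$\inp\eta{\nu_0}$ the height of $\eta$. Let $J$ be a large number, and put
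\[
\Pi=\prod_\eta\prod_{\gl\in S}
\big(\Delta-\inp{\gL+\gl}{\gL+\gl}-\inp{\partial+\eta}{\partial+\eta}\big),
\qquad w_0=1\otimes\chi'(a)a^{it\nu_0}\phi(y).
\]
Here $\eta$ runs through the nonzero weights of $U(\fn)$ of height at most
$J$, and $t=T^{M_1}$ with $M_1\ge2$. The element $(D-D(\gL+\partial))w_0$ has
no component of weight zero. By Lemma \ref{l:shift}, we can choose $S$,
depending only on $D$ and $J$, so that $\Pi$ maps it to terms of height
greater than $J$. Let $l$ be the number of factors of $\Pi$, and put
$w=t^{-l}\Pi w_0$. Then
\begin{equation}\label{e:quasi}
Dw=D(\gL+\partial)w+t^{-l}\Pi\big(D-D(\gL+\partial)\big)w_0.
\end{equation}

We estimate the terms by expanding $\Pi$. In what follows, exponents $C'$ may
depend on $D$, $k$ and $M_1$, but not on $J$. Multiplicative constants may
depend on $J$, and are absorbed by taking $T_0$ large. We take $s_0$ so large
that the decrease of $\phi$ dominates all polynomials on $X_P$ that occur. On
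terms of weight $\eta'$, the weight preserving part of a factor of $\Pi$ is
\[
\Delta_{X_P}-\inp{\gL+\gl}{\gL+\gl}+2\inp\partial{\eta'-\eta}+O(1).
\]
By Lemma \ref{l:Es}(b) it contributes a factor $O(T^2+t)=O(t)$. The raising
part contributes a factor $O(1)$, and raises the height by a bounded amount.
To reach a height greater than $J$, it must be used at least $cJ-C'$ times.
Hence the last term of (\ref{e:quasi}) has norm
$\|\cdot\|_{(k)}$ at most $T^{C'-cJ}$. Likewise $\|w\|_{(k)}\le T^{C'}$ and
$\|D(\gL+\partial)w\|_{(k)}\le T^{C'}\|D\|_{P,\gL}$.

The component of $w$ of weight zero is a nonzero constant times $w_0$, up to a
relative error $O(1/t)$. The other components have $L^2$-norm $O(T^C/t)$, with
$C$ depending only on $X$. For a fixed large $M_1$, independent of $J$, the
$L^2$-norm of $w$ over $|y|\le1$ is therefore at least $T^{-C'}$.

Finally, multiply $w$ by a cutoff function on $X_P$ which equals $1$ for
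$|y|\le R/2$, vanishes for $|y|\ge R/2+1$, and has left derivatives bounded
independently of $R$. For $R\ge R_0$ the product $f$ lies in $\Ci_R(X)$. By
Lemma \ref{l:Es}(b), the cutoff adds at most $T^{C'}e^{-csR}$ to
$\|Df\|_{(k)}$. Now choose $J$ with $cJ\ge M$.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem \ref{t:main}]
Apply the lemma with $T=T_0+|\gL|$ and $R=\log T$, enlarging $T_0$ if
necessary. Then (b) gives
\[
T^{-2M_0-k}\le\|D\|_{P,\gL}+T^{-M}+T^{-cs}.
\]
For large $M$ and $s$, this implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nec}]
We use H\"ormander's argument, see \cite{Ho}, Lemma 6.1.2. Consider the form
$\inp gf$ for $f,g\in\Ci_{R_0}(X)$, with the Fr\'echet topology in $g$ and the
seminorms $\|D^*f\|_{(k)}$ in $f$. Since each $g$ is of the form $Du$, the
form is separately continuous. By the Banach--Steinhaus theorem it is
continuous. Hence there are $k$ and $C'$ such that
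\[
\|f\|^2\le C'\|f\|_{(k)}\|Df\|_{(k)}\qquad(f\in\Ci_{R_0}(X)).
\]
Lemma \ref{l:quasi}, with $R=R_0$ and $T=T_0+|\gL|$, now gives
\[
T^{-4M_0}\le C'\big(\|D\|_{P,\gL}+T^{-M}+e^{-csR_0}\big).
\]
Take $M$ large, and then $s=N\log(2+|\gL|)$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
In view of Theorem \ref{t:main}, we must show that a globally solvable $D$
satisfies (a). Let $N$ be as in Theorem \ref{t:nec}.

First let $D$ be homogeneous of degree $d$. Let $\gL\in\cE_s(X_P)$, with $s$
large, and let $w$ be as in Lemma \ref{l:Es}(a) for $X_P$. Fix a positive
integer $m$ with $m\Gamma\subset\Gamma_0$. For all integers $n\equiv1\bmod m$
beyond a fixed bound, $nw\gL$ is good and $\kappa(nw\gL)\ge cn$. By Lemma
\ref{l:decay}, Theorem \ref{t:nec} therefore applies to $n\gL$ for some
$n\le C'(2+|\gL|)$, with $C'$ independent of $\gL$. Since
$\|D\|_{P,n\gL}\le n^d\|D\|_{P,\gL}$, condition (a) follows.

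Next let $K/K\cap H$ have rank at most two, and suppose that (a) fails. Then
for some $P$ and infinitely many $n$ there are $\gL_n\in\cE_n(X_P)$ with
$\|D\|_{P,\gL_n}<(2+|\gL_n|)^{-n}$. For large $n$, Theorem \ref{t:nec} shows
that $\gL_n$ has rate of decrease less than $N\log(2+|\gL_n|)$. In the proof
of Lemma \ref{l:Es}, the function $\phi$ has rate at least
$c\kappa(\gL_1)-C$. After passing to a subsequence, we therefore have a root
$\beta$ of $\ft_P$ with
\[
\inp{\gL_n}\beta\to\infty,\qquad\inp{\gL_n}\beta=O(\log|\gL_n|).
\]
Since $\dim\ft_P\le2$, this forces $\dim\ft_P=2$. Expand a nonzero polynomial
on $i\ft_P^*$ in powers of the coordinate orthogonal to $\beta$. Along the
sequence $\gL_n$ its leading term dominates, so that the polynomial stays away
from zero. On the other hand, all coefficients of $D(\gL_n+\nu)$, as a
polynomial in $\nu$, tend to zero. Hence $D=0$, which is absurd.
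\end{proof}

\end{document}
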